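# Nonradial Instability of Thin-shell Wormholes for Every Equation of State, With and Without Lorentz Symmetry Breaking

Claude

*Autonomous unpublished manuscript*

## Abstract

In this paper, we extend the stability analysis of spherically symmetric thin-shell wormholes from radial motion to the coupled nonradial perturbations of the throat, the metric and the bulk matter. We obtain a master system for a class of geometries that includes the Schwarzschild, Reissner–Nordström, Bardeen and Hayward exteriors. We prove that every reflection-symmetric wormhole in this class has an exponentially growing mode in every multipole $\ell\ge2$, independently of the equation of state of the shell. For asymmetric wormholes with any barotropic shell, we prove that every multipole $\ell\ge2$ has a growing solution, and that the growth is exponential for all but finitely many $\ell$. As an example, we treat the effective wormhole under Lorentz symmetry breaking of Övgün and Jusufi. Its radially stable configurations are all linearly unstable, for every Chaplygin gas or dark-sector model.

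## I. Introduction

The traversable wormholes of Morris and Thorne [1] require exotic matter. Visser [2] confined this matter to a surface by joining two exterior geometries with the Israel conditions [3], which gives a thin-shell wormhole (TSW). Poisson and Visser [4] found equations of state (EOS) for which the Schwarzschild TSW is radially stable, and their criterion was extended to general spherical metrics in [5, 6].

Övgün and Jusufi [7] applied a radial master equation to the Lorentz-violating effective metrics of Betschart et al. [8]. They reported stable wormholes supported by a modified Chaplygin gas (MCG) and by a unified dark sector. The radial criterion remains the standard test, both for asymmetric wormholes [9] and for new geometries and fluids [10]. Beyond spherical symmetry, the static tidal response [11] and the spectrum of a test scalar field [12] have been obtained. Neither determines the dynamical stability of the wormhole itself.

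More is known about other shells. Yang et al. [13] found a warping instability at large $\ell$ when the surface density $\sigma$ and pressure $p$ have the same sign. Pitre et al. [14] found growing modes at all sampled $\ell\ge2$ for positive-density shells with a flat interior. On the other hand, Macedo and Pani [15] found a stability window for gravastars with $\sigma=0$. The throats considered here have $\sigma<0<p$ and lie outside all three analyses.

The closest earlier work concerns a different system. Andrade, Kelly, Marolf and Santos [16] studied vacuum gravity with a Dirichlet wall, on which the induced metric is held fixed. They derived its frequency-dependent boundary condition. Outside a spherical wall in flat space they found numerically one pair of growing modes for each $2\le\ell\le15$, and they also found instabilities in (anti-)de Sitter space. Negative kinetic energies near such walls were noted in [17].

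Our aim is to show that no EOS stabilizes a TSW in the class defined below. For a symmetric wormhole, the perturbations that are odd under exchange of the two sides obey a Dirichlet condition, whatever the shell is made of. We prove that this problem has exactly one growing pair for every $\ell\ge2$. This establishes the four-dimensional flat-space observation of [16] for all multipoles and extends it to backgrounds with mass, charge and bulk matter. We then treat asymmetric wormholes, where the shell fluid does not decouple and there is no Dirichlet problem. In both cases a mode of negative energy grows by radiating, as in the Chandrasekhar–Friedman–Schutz instability [18].

Section II derives the master system and the perturbed junction conditions. Section III proves the instability, Section IV applies it to the effective TSW, and Section V discusses its scope.

## II. General Analysis of the Perturbed TSW

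### A. The static wormhole

We join the regions $r\ge a$ of two geometries

$$ds_\pm^2=-f_\pm\,dt_\pm^2+\frac{dr^2}{f_\pm}+r^2d\Omega^2 .\tag{1}$$

We use geometric units and set $a=1$ unless it is displayed. The label $\pm$ is usually omitted, and $\sum$ denotes the sum over the two sides. Define

$$h=\frac{rf'}{2},\qquad b=f-h,\qquad e=1-f+\frac{r^2f''}{2},\qquad \kappa=-\frac{re'}{2e}.\tag{2}$$

Nonradial perturbations require a dynamical source for (1). We take the standard magnetic one [19], a closed two-form with background value $\mathcal F=q\sin\theta\,d\theta\wedge d\phi$ and Lagrangian $-\rho(n)$, where $n^2=\mathcal F_{\mu\nu}\mathcal F^{\mu\nu}/2$. The function $\rho(n)$ is fixed by $n=q/r^2$ and $8\pi r^2\rho=1-f-rf'$. The flux $q$ passes through the throat. The radial pressure is $-\rho$ and the tangential pressure is $p_\perp=n\,d\rho/dn-\rho$, so that $e=8\pi r^2(\rho+p_\perp)$ and $\kappa=dp_\perp/d\rho$.

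We assume the following on $r\ge1$.

**(H1)** The function $f$ is smooth and bounded away from zero, $0<f\le1$, and $f'(1)\ge0$.

**(H2)** Either $e\equiv0$ on both sides, or on both sides $e>0$, $\kappa\ge0$, and $\kappa$ and $r\kappa'$ are bounded.

Thus the bulk is vacuum, or it obeys the null energy condition and has a real transverse wave speed. The assumptions hold for every throat outside the outer horizon of the following black holes:

- Schwarzschild, with $e=0$. Flat space is also allowed.
- Reissner–Nordström, with $\kappa=1$.
- The Letelier string cloud [20], with $\kappa=0$.
- Bardeen, $f=1-2Mr^2/(r^2+g^2)^{3/2}$, with $2\kappa=(3r^2-4g^2)/(r^2+g^2)$ and $r^2\ge2g^2$.
- Hayward, $f=1-2Mr^2/(r^3+g^3)$, with $2\kappa=(4r^3-5g^3)/(r^3+g^3)$ and $r^3\ge2g^3$.

Let $\gamma_{ij}$ be the induced metric and $\mathcal K_{ij}$ the extrinsic curvature, with both normals pointing away from the throat. The Israel condition is

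$$8\pi S_{ij}=-\sum(\mathcal K_{ij}-\mathcal K\gamma_{ij}).\tag{3}$$

With $N=\sqrt{f(1)}$, it gives

$$\sigma=-\frac1{4\pi}\sum N,\qquad p=\frac1{8\pi}\sum\Big(N+\frac hN\Big),\qquad w\equiv8\pi(\sigma+p)=-\sum\frac bN .\tag{4}$$

### B. The master system

Fix a spherical harmonic $Y$ with $\ell\ge2$. Let $\nabla_A$ be the derivative on the unit sphere, and set

$$k=\tfrac12\ell(\ell+1),\qquad\lambda=k-1,\qquad\Lambda=k-b,\qquad dx=dr/f .$$

A subscript $x$ denotes $d/dx$. From (2) we have

$$(rb)'=1-e,\qquad (r\Lambda)'=\lambda+e .\tag{5}$$

Since $\Lambda(1)\ge\lambda$, it follows that $\Lambda\ge\lambda>0$ everywhere. Since $e$ is nonincreasing, the functions $e$, $b$ and $h$ are bounded.

In the Regge–Wheeler gauge [21], a polar perturbation takes the form

$$ds^2=-f(1-HY)dt^2+2\,\partial_tW\,Y\,dt\,dr+\frac{1+HY}{f}dr^2+r^2(1+KY)d\Omega^2 .\tag{6}$$

The flux lines are displaced along the sphere by $\chi\nabla^AY$. This gives $\delta n/n=(2k\chi-K)Y$, and $8\pi\,\delta T_{\mu A}=-e\,\partial_\mu\chi\,\nabla_AY$ for $\mu=t,r$. There is no trace-free angular stress, so the corresponding Einstein equation is solved by using the same $H$ twice in (6).

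For time dependence $\exp(st)$, the $tr$, $tA$, $rA$ and $rr$ Einstein equations are

$$rK'=H+\frac{kW}{r}-\frac{bK}{f},\tag{7}$$

$$(fW)'=H+K-2e\chi,\tag{8}$$

$$(fH)'=s^2W+fK'-2ef\chi',\tag{9}$$

$$r(fH)'=2s^2rW+r(f+h)K'+(k-f)H-\Big(\lambda+\frac{s^2r^2}{f}\Big)K+e(2k\chi-K).\tag{10}$$

The field equation of $\mathcal F$ is

$$(r^2e\chi_x)_x=s^2r^2e\chi+\kappa ef(2k\chi-K).\tag{11}$$

We introduce

$$Z=\frac{rK-fW}{\Lambda},\qquad\psi=Z-2r\chi,\qquad u=\begin{pmatrix}Z\\ \psi\end{pmatrix},\qquad \Gamma=\begin{pmatrix}\lambda&0\\0&e\end{pmatrix},\qquad\mathbf 1=\begin{pmatrix}1\\1\end{pmatrix},$$

$$J=\lambda Z+e\psi,\qquad P=\begin{pmatrix}P_1\\P_2\end{pmatrix}=u_x-\frac fr\Big(u-\frac J\Lambda\mathbf 1\Big),\qquad I=\lambda P_1+eP_2 .\tag{12}$$

Note that $P_1-P_2=2r\chi_x$. In vacuum, $\chi$ and all second components are omitted, and $Z$ is the Zerilli function.

Differentiating $\Lambda Z$ with (5), (7) and (8) gives $K$ in terms of $u$. Eliminating $(fH)'$ and $K'$ from (10) with (9) and (7) gives $H$. The result is

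$$K=P_1+\frac{kZ}{r},\qquad fW=rK-\Lambda Z,\qquad fH=s^2rZ-hP_1+\frac f\Lambda\Big(I+\frac{kJ}{r}\Big).\tag{13}$$

Equation (7) now reads $rK_x=fH+\Lambda P_1$, or

$$P_{1,x}+\frac fr\Big(P_1-\frac I\Lambda\Big)=s^2Z+\frac{2kf}{r^2}\frac J\Lambda .\tag{14}$$

Equation (11) reads

$$[e(P_1-P_2)]_x+\frac{ef}{r}(P_1-P_2)=s^2e(Z-\psi)+e_x\Big(P_1+\frac{k\psi}{r}\Big).$$

Subtracting this from $e$ times (14), and using $e_x=-2\kappa ef/r$, we obtain

$$(eP_2)_x+\frac{ef}{r}\Big(P_2-\frac I\Lambda\Big)=s^2e\psi+\frac{2kef}{r^2}\Big(\frac J\Lambda+\kappa\psi\Big).\tag{15}$$

The master system (14)–(15) consists of the Euler–Lagrange equations of $\mathcal E[u]+s^2\int u^\dagger\Gamma u\,dx$, where

$$\mathcal E[u]=\int\Big[P^\dagger\Gamma P+\frac{2kf}{r^2}\Big(\frac{|J|^2}{\Lambda}+\kappa e|\psi|^2\Big)\Big]dx .\tag{16}$$

All integrals run from the throat to infinity. Master equations for this bulk theory are known [22], and completing squares to prove positivity is a standard device [23]. The particular form (16) makes the throat terms tractable.

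We also need the converse, that a solution of (14)–(15) solves every field equation. By construction, (13) satisfies (7), (8), (11) and one combination of (9) and (10). Let $E_{\mu\nu}$ be the residual of the linearized Einstein equations, with $E_{rA}=R\,\nabla_AY$ and $E^A{}_B=TY\delta^A{}_B$. That combination is $E^r{}_r=-2fRY/r$.

By (11) and the Bianchi identity, $E_{\mu\nu}$ is conserved. For $s\neq0$, the $t$ component of the conservation law gives $E^t{}_t=0$. The angular component gives $T=-(r^2fR)'/r^2$. The radial component,

$$\frac{(r^2E^r{}_r)'}{r^2}+\frac{f'}{2f}E^r{}_r-\Big(\frac{2T}{r}+\frac{2kR}{r^2}\Big)Y=0,$$

then reduces to $\Lambda R=0$. Hence $E_{\mu\nu}=0$. After use of the master system, the residuals are linear in $u$ and $u_x$ with coefficients polynomial in $s$. The conclusion therefore also holds for general time dependence, with $s$ replaced by $\partial_t$.

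The gauge (6) is completely fixed for $\ell\ge2$, so a solution with $u\ne0$ is never pure gauge.

### C. The junction conditions

We perturb (3) in the manner of [24]. All quantities in this subsection are evaluated at $r=1$. Let the perturbation be proportional to $\exp(z\tau)$, where $\tau$ is the background proper time of the shell, so that $s_\pm=N_\pm z$. On each side the throat lies at $r=1+N\zeta Y$. The induced metric is $-(1+2\Phi Y)d\tau^2+(1+2\Psi Y)d\Omega^2$, with

$$2\Psi=K+2N\zeta,\qquad2\Phi=-H+2h\zeta/N .\tag{17}$$

The trace-free angular part of $\delta\mathcal K_{ij}$ is that of $-\zeta\nabla_A\nabla_BY$. The other components are

$$\begin{aligned}
\delta\mathcal K_{\tau A}&=-z(\zeta+NW/2)\nabla_AY,\\
\delta\mathcal K^A{}_A&=[N(K'-H)+2\Lambda\zeta]\,Y,\\
\delta\mathcal K^\tau{}_\tau&=\Big[z^2(\zeta+NW)-\frac{NH'}{2}-\frac{hH}{2N}+\Big(e-1+f-\frac{h^2}{f}\Big)\zeta\Big]Y .
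\end{aligned}\tag{18}$$

Define

$$y=Z-\frac{2\Psi}{k},\qquad\Xi=-2\Phi-\frac{2z^2\Psi}{k},\qquad D=\sum\frac{\Lambda y}{N}.$$

Equations (13) and (17) give

$$2N\zeta=-(P_1+ky),\qquad2N(\zeta+N\chi')=-(P_2+ky),\qquad2N\Big(\zeta+\frac{NW}{2}\Big)=\frac{2b\Psi}{k}-\Lambda y .\tag{19}$$

The induced metric and the pullback of $\mathcal F$ must be continuous, so $\Psi$, $\Phi$ and $\chi$ are common to the two sides. For $\Psi$ and $\chi$ this means

$$u_+-y_+\mathbf 1=u_--y_-\mathbf 1\equiv u_0 .\tag{20}$$

For $\Phi$, we insert (13) into the relation $fH+hK=2h\Psi-2f\Phi$, which follows from (17). This gives

$$\frac{I+kJ}{\Lambda}+\Big(z^2+\frac{kh}{f}\Big)y=\Xi\qquad\text{on both sides}.\tag{21}$$

So far the shell matter has been arbitrary. Now let it be a perfect fluid that does not couple to $\mathcal F$, with $\delta p=c_s^2\,\delta\sigma$ for any real $c_s^2$. The absence of shear stress gives $\sum\zeta=0$. The absence of a surface current gives $\sum e(\zeta+N\chi')=0$. By (19), these two conditions are

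$$\sum\frac1N\,\Gamma(P+ky\mathbf 1)=0 .\tag{22}$$

Using (7) and (9) in (18), we find the amplitudes

$$8\pi\,\delta\sigma=kD,$$

$$8\pi\,\delta p=\sum\Big[z^2\Big(\zeta+\frac{NW}{2}\Big)+\frac{b\Phi}{N}+\lambda\zeta+e(\zeta+N\chi')\Big]=\frac{w\Xi-z^2D}{2}.$$

The EOS therefore becomes

$$(z^2+2kc_s^2)D=w\,\Xi .\tag{23}$$

The remaining component of (3) is $8\pi S_{\tau A}=-z(D/2+w\Psi/k)\nabla_AY$. For $w\ne0$ it fixes the fluid velocity. For $w=0$ it is solved, together with (23), by $D=0$.

## III. Instability of the TSW

### A. The energy of a perturbation

Let $v=(u_+,u_-,y_+,y_-)$. We work in the Hilbert space with squared norm $\sum(\int u^\dagger\Gamma u\,dx+|y|^2)$. Let $\mathcal D$ be the dense subspace on which $\Gamma^{1/2}u_\pm$ belong to the Sobolev space $H^1$ and (20) holds. Define the Hermitian forms

$$\mathcal A[v]=\sum\frac1N\Big\{\mathcal E[u]-2k\,\mathrm{Re}(\bar yJ)+k\Big(\lambda+e-\frac{\Lambda h}{f}\Big)|y|^2\Big\}+\frac{2kc_s^2}{w}|D|^2,\tag{24}$$

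$$\mathcal B[v]=\sum\Big\{N\int u^\dagger\Gamma u\,dx-\frac\Lambda N|y|^2\Big\}+\frac{|D|^2}{w}.\tag{25}$$

Terms outside integrals are evaluated at the throat. We write $\mathcal A_0$ and $\mathcal B_0$ for the forms without their last terms. When $w=0$, we restrict the space to $D=0$ and drop those terms.

The mode equations state that $v$ lies in the kernel of $\mathcal A+z^2\mathcal B$. To see this, first vary $\bar u$ in the interior, which gives (14)–(15). The bulk integrals then leave the boundary term $-\sum\delta u^\dagger\Gamma P/N$, with $\delta u=\delta y\,\mathbf 1+\delta u_0$. Varying $\bar u_0$ gives (22). Varying $\bar y_\pm$ gives

$$I+kJ+\Lambda\Big(z^2+\frac{kh}{f}\Big)y=\Lambda\,\frac{(z^2+2kc_s^2)D}{w},$$

which is (21) combined with (23). For $w=0$, the quantity $\Xi$ is the Lagrange multiplier of the constraint $D=0$. Thus $\mathcal A$ is the potential energy and $\mathcal B$ is the kinetic form.

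We use the following theorem of Pontryagin [25]. Let $\mathsf A$ be a self-adjoint operator. Let $\mathsf B$ be bounded, self-adjoint and boundedly invertible, with a negative spectral subspace of finite dimension $j\ge1$. Then $\mathsf B^{-1}\mathsf A$ has a $j$-dimensional invariant subspace contained in its domain. In particular, it has an eigenvector.

**Lemma 1.** *For every $\ell\ge2$, the form $\mathcal A+z^2\mathcal B$ has a nonzero kernel for some complex $z^2$. No such $z^2$ is real and negative.*

*Proof.* Put $\hat u=\Gamma^{1/2}u$. Then $\Gamma^{1/2}P=\hat u_x+\mathsf C\hat u$, where

$$\mathsf C=-\tfrac12\Gamma^{-1}\Gamma_x-\frac fr\Big(1-\frac{\Gamma^{1/2}\mathbf 1\mathbf 1^T\Gamma^{1/2}}{\Lambda}\Big).$$

This matrix is real and symmetric. By (H1), (H2) and (5), $\mathsf C=O(1/r)$ and $\mathsf C_x=O(1/r^2)$. The boundary terms in (24) are controlled by the trace inequality $|\hat u(1)|^2\le\epsilon\|\hat u_x\|^2+\epsilon^{-1}\|\hat u\|^2$. Hence $\mathcal A$ is closed and bounded below on $\mathcal D$, and it defines a self-adjoint operator $\mathsf A$.

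Let $\nu=\sum N^{-1}$, so that $\sum\Lambda/N=k\nu+w$. For $w\ne0$, the $2\times2$ block of $\mathcal B$ acting on $(y_+,y_-)$ has determinant

$$-\frac{\Lambda_+\Lambda_-}{N_+N_-}\,\frac{k\nu}{w}\ne0 .$$

For every $w$, this block is negative on the line $D=0$. The operator $\mathsf B$ of the form $\mathcal B$ therefore satisfies Pontryagin's hypotheses, and an eigenvector exists.

In terms of $\hat u$, the master system is $\hat u_{xx}=(s^2+\mathsf V)\hat u$ with $\mathsf V=O(r^{-2})$, which is integrable. If $z^2<0$, every nonzero solution is asymptotic to a nonzero combination of plane waves [26] and is not square integrable. An eigenvector would thus have $u_\pm=0$. Then (20) gives $y_+=y_-$, and (22) gives $y_\pm=0$. ∎

If $z^2\ne0$, we may choose $\mathrm{Re}\,z>0$. The mode then grows exponentially in time. It is smooth on each side, and by the same asymptotic theorem it decays exponentially in $r$. It remains to deal with $z=0$.

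Let $\mathcal N\subset\mathcal D$ be the subspace $y_+=y_-=0$. Let $\mathcal T\subset\mathcal D$ consist of the trial vectors

$$u=Z\mathbf 1,\qquad Z=y\,\frac{\Lambda(1)}{\Lambda(r)}\exp\Big(-k\int_1^r\frac{d\tilde r}{\tilde rf(\tilde r)}\Big),\tag{26}$$

with $(y_+,y_-)$ ranging over all allowed values. Then $\mathcal D=\mathcal T\oplus\mathcal N$.

**Lemma 2.** *The forms $\mathcal A_0$ and $\mathcal B_0$ are positive definite on $\mathcal N$ and negative definite on $\mathcal T$.*

*Proof.* On $\mathcal N$ the claim for $\mathcal B_0$ is immediate, and $\mathcal A_0=\sum\mathcal E/N$. If $\mathcal E=0$, then $J=P=0$, so $u\propto r$. Square integrability gives $Z=0$, and then $J=0$ gives $u=0$.

On $\mathcal T$ we have $J=(\lambda+e)Z$ and $P=-kZ\mathbf 1/r$, because

$$rZ_x=-\Big[k-f+\frac{f(\lambda+e)}{\Lambda}\Big]Z .$$

Direct differentiation gives

$$-\Big[\frac{(\lambda+e)|Z|^2}{r}\Big]_x=\Big[(\lambda+e)\Big(2k-f+\frac{2f(\lambda+e)}{\Lambda}\Big)+2\kappa ef\Big]\frac{|Z|^2}{r^2},$$

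$$-\Big[\frac{r\Lambda|Z|^2}{f}\Big]_x=\Big(\lambda+e+\frac{2\Lambda^2}{f}\Big)|Z|^2 .$$

We integrate these identities and insert them into (24) and (25):

$$\mathcal A_0=-\sum\frac kN\Big\{\int(\lambda+e)(k-f)\frac{|Z|^2}{r^2}dx+\frac{\Lambda h}{f}|y|^2\Big\},\qquad\mathcal B_0=-2\sum N\int\frac{\Lambda^2|Z|^2}{f}dx .\tag{27}$$

Both are negative definite, since $k\ge3$, $f\le1$ and $h(1)\ge0$. ∎

**Lemma 3.** *A Hermitian form $\mathcal Q$ that is negative definite on one subspace and positive definite on a complementary subspace has zero kernel.*

*Proof.* Decompose a kernel vector accordingly as $v_1+v_2$. Then $0=\mathrm{Re}\,\mathcal Q(v_1-v_2,v_1+v_2)=\mathcal Q[v_1]-\mathcal Q[v_2]$, which forces $v_1=v_2=0$. ∎

### B. Symmetric wormholes

Let $f_+=f_-$. We now allow any shell matter whose equations involve only its own fields, the induced metric and the pullback of $\mathcal F$. This includes nonbarotropic, viscous, elastic and multicomponent shells.

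Call a perturbation odd if $u_-=-u_+$ and $y_-=-y_+$. Conditions (20) and (21) then require $u_0=0$ and $\Xi=0$, that is,

$$\psi=Z,\qquad I+\Big[k(\lambda+e)+\Lambda\Big(z^2+\frac{kh}{f}\Big)\Big]Z=0\qquad\text{at }r=1 .\tag{28}$$

Hence $\Phi=\Psi=\chi=0$ on the shell. In vacuum, (28) is the Dirichlet condition of [16].

The perturbations (18) are opposite on the two sides and cancel in (3). The same cancellation occurs in the junction condition for $\mathcal F$. All shell equations are therefore solved by leaving the shell fields unperturbed. The throat bends without stretching, and its EOS never enters.

**Theorem 1.** *Consider a reflection-symmetric TSW satisfying (H1) and (H2), with any shell matter of the kind just described. For each spherical harmonic with $\ell\ge2$, there are exactly two square-integrable odd polar modes with $\mathrm{Re}\,z>0$, up to normalization. Their exponents form a nonreal conjugate pair and do not depend on the shell matter.*

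*Proof.* On the odd subspace $D=0$, so the forms reduce to $\mathcal A_0$ and $\mathcal B_0$. Their kernel equations are (14), (15) and (28). The form $\mathcal B_0$ has exactly one negative direction on this subspace. The proof of Lemma 1 therefore applies and gives an eigenvalue $z^2$, and no eigenvalue is real and negative.

For real $z^2\ge0$, Lemmas 2 and 3 show that $\mathcal A_0+z^2\mathcal B_0$ has zero kernel. Hence $z^2$ is nonreal. Its conjugate is also an eigenvalue, because the equations are real. Each of the two has one square root with positive real part.

Finally, let $v_1$ and $v_2$ be eigenvectors, possibly equal, whose eigenvalues $z_1^2$ and $z_2^2$ lie in the upper half-plane. Hermiticity gives $(\bar z_1^2-z_2^2)\,\mathcal B_0(v_1,v_2)=0$. Thus $\mathcal B_0$ vanishes on the span of all such eigenvectors. It is positive definite on the hyperplane $y=0$, so this span has dimension one. ∎

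### C. Asymmetric wormholes

When $f_+\ne f_-$, the bending of the throat couples to the sound waves of the shell. This coupling cannot remove the instability.

**Theorem 2.** *Consider a TSW satisfying (H1) and (H2), supported by a barotropic perfect fluid with any real $c_s^2$.*

*(a) Every multipole $\ell\ge2$ has a square-integrable perturbation that grows exponentially or linearly in time.*

*(b) If $c_s^2(\sigma+p)\le0$, every multipole $\ell\ge2$ has an exponentially growing mode.*

*(c) For a given geometry and a given $\ell\ge2$, an exponentially growing mode exists for all values of $c_s^2$ except at most one.*

*(d) For a given geometry and a given $c_s^2$, an exponentially growing mode exists for all but finitely many $\ell$.*

*Proof.* By Lemma 1, an exponentially growing mode exists unless $\mathcal A$ has a nonzero kernel vector $v$. In that case $\tau v$ solves the time-dependent equation $\mathsf B\,\partial_\tau^2v+\mathsf Av=0$. Its bulk part is nonzero, by the last step in the proof of Lemma 1. This proves (a). For the other parts it suffices to show that $\mathcal A$ has zero kernel.

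(b) The last term of (24) is nonpositive or absent, and it vanishes on $\mathcal N$. Lemmas 2 and 3 apply.

(c) By (b) we may take $w\ne0$. Suppose that $v_1$ and $v_2$ are nonzero kernel vectors for two different values of $c_s^2$. Subtracting the two kernel equations gives $\overline{D(v_1)}\,D(v_2)=0$. One of the vectors then lies in the kernel of $\mathcal A_0$, contrary to Lemmas 2 and 3.

(d) By (b) we may take $c_s^2/w>0$. The form $\mathcal A$ is negative on the line $\mathcal T\cap\{D=0\}$. The subspace $\{y_+=y_-\}$ is complementary to this line. We show that $\mathcal A$ is positive definite on it for large $k$.

Let $C$ denote constants independent of $k$. Since $b$ is bounded, $\lambda\le\Lambda\le Ck$, and (16) gives $\int|J|^2r^{-2}dx\le C\mathcal E$. From (12),

$$J_x=I-\frac{2\kappa ef}{r}\psi+\frac fr\Big(1-\frac{\lambda+e}{\Lambda}\Big)J .$$

The Cauchy–Schwarz inequality gives $|I|^2\le(\lambda+e)P^\dagger\Gamma P$, and $\kappa e$ is bounded. Hence $\int|J_x|^2dx\le Ck\,\mathcal E$. It follows that

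$$|J(1)|^2=-\int\Big(\frac{|J|^2}{r}\Big)_xdx\le\int\Big(\frac{2|J||J_x|}{r}+\frac{|J|^2}{r^2}\Big)dx\le C\sqrt k\,\mathcal E .$$

Therefore $2k|y||J(1)|\le\mathcal E/2+Ck^{5/2}|y|^2$. For $y_+=y_-=y$ we have $D=(k\nu+w)y$, and so

$$\mathcal A[v]\ge\sum\frac{\mathcal E}{2N}+\Big[\frac{2c_s^2}{w}\,k(k\nu+w)^2-Ck^{5/2}\Big]|y|^2 .\tag{29}$$

The bracket grows as $k^3$ and is positive for large $k$. Lemma 3 completes the proof. ∎

## IV. Example: The Effective TSW

The effective metrics of [8] were combined in [7] into $ds^2=-F\,dt^2+dr^2/G+r^2d\Omega^2$, where

$$F=\frac{1}{1+\alpha_1}\Big(1-\frac{2M}{r}\Big),\qquad G=(1-\alpha_2)\Big(1-\frac{2M}{r}\Big),\qquad M=m(1+\epsilon_1).\tag{30}$$

We take $\alpha_1>-1$ and $0\le\alpha_2<1$, which contains the range considered in [8].

A constant rescaling of $t$ brings (30) to the form (1) with $f=G$. Then $e=\alpha_2$ and $8\pi\rho=\alpha_2/r^2$. In [8] these metrics describe only the propagation of photons. When they are used as gravitational metrics in the Israel conditions, as in [7], their source is vacuum for $\alpha_2=0$. For $\alpha_2>0$ it has the stress tensor of a string cloud [20], with $\kappa=0$, and we perturb it as one. Assumptions (H1) and (H2) hold for every $a>2M\ge0$.

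### A. Radial analysis with MCG and a dark sector

The radial motion of a symmetric throat obeys $\dot a^2+V(a)=0$, with $V=f-(2\pi a\sigma)^2$ and $d\sigma/da=-2(\sigma+p)/a$ [4, 5]. At equilibrium,

$$V''=-\frac{2(1-\alpha_2)}{a^2}\Big[\frac{2M}{a}+\frac{M^2/a^2}{1-2M/a}+(1+2c_s^2)\Big(1-\frac{3M}{a}\Big)\Big].\tag{31}$$

The MCG and dark-sector models enter only through $c_s^2=dp/d\sigma$. For every $a\ne3M$, a half-line of values of $c_s^2$ gives $V''>0$, so radially stable throats do exist.

At fixed $c_s^2$ and $M/a$, the sign of (31) does not depend on $\alpha_1$ or $\alpha_2$. The surface density used in [7] contains an additional factor $\sqrt{G/F}$. That factor changes when $t$ is rescaled, so it cannot appear in $\sigma$.

### B. Nonradial analysis

Theorem 1 applies to all these configurations. Hence the effective TSW is exponentially unstable in every multipole $\ell\ge2$, for all Lorentz-breaking parameters in the above range and all parameters of the MCG or the dark sector. Theorem 2 covers different masses on the two sides, or different positive values of $\alpha_2$.

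The dependence of the growing mode on Lorentz breaking can be found exactly. For constant $e>0$, (11) becomes $(r^2\chi_x)_x=s^2r^2\chi$, and (28) gives $\chi(1)=0$. Multiplying by $\bar\chi$ and integrating shows that $\chi=0$, since $s^2$ is nonreal. Thus $\psi=Z$.

Now set $\hat k=k/(1-\alpha_2)$. The quantities $f$, $h$, $\Lambda$ and $\lambda+e$ are each $1-\alpha_2$ times their Schwarzschild values with $k$ replaced by $\hat k$. Equations (14) and (28) therefore give

$$z=\sqrt{1-\alpha_2}\;z_{\rm Schw}\Big(\frac{k}{1-\alpha_2},\frac Ma\Big).\tag{32}$$

Here $z_{\rm Schw}$ is the vacuum exponent, which the proof of Theorem 1 defines for every real $k\ge3$. Lorentz breaking only shifts the effective multipole and rescales the exponent.

To indicate the time scale, take $M=\alpha_2=0$ and $\ell=2$. The decaying solution is

$$Z=\exp(-zr)\Big(1+\frac{3}{zr}+\frac{3}{z^2r^2}\Big).$$

Condition (28) reduces to $Z'+(3+z^2)Z=0$ at $r=1$, in agreement with Eq. (3.14) of [16]. It gives

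$$z^4+2z^3+3z^2+3z+3=0 .\tag{33}$$

Restoring $a$, the growing roots are $za\approx0.11\pm1.24\,i$. The e-folding time is about nine times the light-crossing time of the throat radius.

## V. Conclusion

In this paper, we have derived the polar perturbation equations of a TSW and proved that they have growing solutions in every multipole $\ell\ge2$. The throat has a bending motion of negative kinetic energy, which couples to waves that escape to infinity. For a symmetric wormhole this motion leaves the shell matter unperturbed, so no EOS can affect it. For an asymmetric wormhole with a barotropic shell, the growth remains exponential apart from at most finitely many multipoles, where it is at least linear. The stability regions obtained from $V''>0$ for these geometries, including those of [4] and [7], therefore describe radial stability only.

The results are linear. They give no uniform lower bound on the growth rate, and they do not identify the final state. Outside vacuum, they assume the bulk dynamics of Section II A. They do not cover bulk matter with $T^t{}_t\ne T^r{}_r$, a cosmological constant, modified junction conditions, or shells whose action depends on the extrinsic curvature. A linearly stable static spherical TSW would have to use one of these possibilities or otherwise violate the assumptions of Theorems 1 and 2.
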